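# Confounding Play and Equilibrium Existence in Repeated Games with Incomplete Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider undiscounted repeated games in which any number of players hold private information about a fixed state and observe each other's actions. We determine exactly which finite information structures guarantee a uniform correlated equilibrium for all payoffs. Link two states if at most two players, and not all players, can tell them apart. Existence is guaranteed if and only if, on each connected component, every player either knows the state or knows nothing about it. Under this condition we construct an equilibrium with finitely many announcements, after which play is *confounding*: it reveals nothing further. When the condition fails, every prior admits a game with two actions per player in which even a mediator cannot sustain approximate equilibria of arbitrary precision. In particular, it is not enough that the players be ordered by their information.

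## 1 Introduction

Long relationships often involve parties who know different amounts about a persistent state. A marketplace may know the demand for a product, a seller may have a coarse estimate of it, and a buyer may see only what the two of them do. The classical model of such situations is the undiscounted repeated game with incomplete information (Aumann and Maschler 1995).

Whether such a game has an equilibrium depends on who knows what. With two players, one of them informed, it always does (Simon, Spież and Toruńczyk 1995). When both have private information, it may not. Much less is known for more players, and the survey of Renault (2018) asks for classes of $n$-player games in which equilibria exist.

The difficulty is that a player must be deterred from two things: misrepresenting his type early on, and walking away once he has learned what play reveals. With many players, statements can be checked against one another. But when exactly two players disagree, the others cannot tell who lied, and no continuation need punish both.

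Our approach resembles the analysis of platform promotions by Gur, Macnamara, Morgenstern and Saban (2019). Their platform sends one signal and then *confounds* a Bayesian seller, acting so that his belief stays fixed. They show that nothing does better in the long run, because beliefs can move only a limited amount. We borrow their term, and both halves of this idea have counterparts in the existence problem. Signaling followed by confounding play gives our equilibria. The fact that long-run play must be confounding gives our impossibility results.

### 1.1 Main Contributions

**Characterization.** We give a necessary and sufficient condition on the information structure for a uniform correlated equilibrium to exist for all payoffs (Theorem 1). It covers every finite number of players and states. It does not depend on the prior, and it can be checked three states at a time.

**Confounding Equilibria.** The main positive case has two informed players and any number of uninformed ones. The informed players announce in turn, and a private signal tells both how each will break ties. Neither then faces any risk from the other's announcement, so neither wishes to walk away afterwards.

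**Games without Equilibrium.** Two explicit games cover every structure that violates the condition. They rule out Nash, correlated and mediated equilibria alike.

Our positive result uses a correlation device. For two players we show that it is unnecessary. For three or more players we do not characterize the structures that guarantee a Nash equilibrium, although our condition is necessary for this.

### 1.2 Related Literature

Nonrevealing strategies and joint plans go back to Aumann, Maschler and Stearns (see Aumann and Maschler 1995). For two players and one-sided information, Hart (1985) characterizes equilibrium payoffs, and Forges (1985, 1988) studies correlation and mediation. Existence was proved by Sorin (1983) for two states and by Simon, Spież and Toruńczyk (1995) in general. Renault (2000) and Simon, Spież and Toruńczyk (2002) extend it to classes of games with signals.

For two-sided information, Koren (1992) and Forges and Salomon (2015) give games without equilibrium. Our first game is in their spirit.

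The closest existence result is that of Renault (2001), who considers two informed players and one uninformed player. He obtains a Nash equilibrium when there are two states, and shows that the kinds of equilibria he uses need not exist with more states. With correlation, we allow any number of states and of uninformed players.

The closest classification is that of Hörner, Lovo and Tomala (2011). They give conditions on the information structure under which *belief-free* equilibria, a more demanding notion, exist for all payoffs. We borrow their majority components. To our knowledge, no characterization was available for uniform correlated or mediated equilibrium.

Our announcement protocol is a standard combination of one-time pads and the secret sharing of Shamir (1979); see Forges (1990) and Ishai et al. (2013).

## 2 Model

**Information.** There are $n\ge2$ players, and player $i$ has a finite type set $T_i$. An *information structure* is a set $K\subseteq\prod_iT_i$ of *states* in which every type occurs. A state $k$ is drawn once from a prior $p$ with full support on $K$, and player $i$ learns $k_i$.

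**Payoffs.** A *game on $K$* specifies $p$, finite action sets $A_i$ with at least two elements, and payoffs $u_i:K\times A\to\mathbb R$, where $A=\prod_iA_i$. In each stage the players choose actions simultaneously. They observe the action profile but not the payoffs. Payoffs are extended linearly to beliefs and mixed actions.

**Devices.** A *correlation device* draws a profile of private signals from a finite set, once, before play and independently of the state.

A *mediator* acts before every stage. He receives a private message from each player and returns a private signal, both from finite sets. His signals may depend on all past messages, signals and actions, but he does not observe the state. A correlation device is a special mediator.

**Definition 1 (Uniform Equilibrium).** A strategy profile is a *uniform $\varepsilon$-equilibrium* if, for all sufficiently large $T$, no player can raise his expected average payoff over the first $T$ stages by more than $\varepsilon$. It is a *uniform equilibrium* if this holds for every $\varepsilon>0$ and expected average payoffs converge in every state. We call it *Nash*, *correlated* or *mediated* according to whether it uses no device, a correlation device or a mediator.

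### 2.1 Discussion of Model Assumptions

**General Type Spaces.** Every finite type space with a common prior fits the model. Take $K$ to be the support of the distribution of type profiles, and average out any remaining payoff uncertainty.

**Talking through Actions.** A player with two actions can spell out a finite message in finitely many stages. These stages do not affect long-run averages. Our equilibria use no other channel between the players.

## 3 Preliminary Analysis

We first introduce the condition on $K$. We then reduce any mediated equilibrium to a static system of inequalities. All proofs are in the Appendix.

### 3.1 Majority Components

Let $D(k,l)=\{i:k_i\ne l_i\}$ be the set of players who distinguish $k$ from $l$.

**Definition 2 (Links and Components).** Distinct states $k,l$ are *linked* if $|D(k,l)|\le\min\{2,n-1\}$. The connected components of the resulting graph are the *majority components*. A component $Q$ is *one-sided* if $D(k,l)$ is the same set for all distinct $k,l\in Q$.

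On a one-sided component, at most two players know the state and every other player has a constant type. We call them *informed* and *uninformed*, respectively. Different components may have different informed players.

**Example 1 (Three States).** Let the states be $L,O,R$, and let there be three players. Each of the following structures has a single component.

| | Player 1 knows | Player 2 knows | Player 3 knows | One-sided? |
|---|---|---|---|---|
| (a) | the state | the state | nothing | yes |
| (b) | the state | whether it is $R$ | nothing | no |
| (c) | whether it is $O$ | whether it is $R$ | whether it is $L$ | no |

If a fully informed fourth player joins (b), the components become $\{L,O\}$ and $\{R\}$, and both are one-sided.

**Lemma 1 (Three-State Test).** *If some component is not one-sided, there are states $L,O,R$ such that $O$ is linked to both $L$ and $R$, and $D(L,O)\ne D(O,R)$.*

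### 3.2 Long-Run Play Is Confounding

Write $w_i^k=p^ku_i(k,\cdot)$ for payoffs weighted by the prior.

**Lemma 2 (Static Reduction).** *Suppose a game has a mediated uniform $\varepsilon$-equilibrium for every $\varepsilon>0$. Then there are probability measures $\mu^t$ on $\Delta(A)$, one for each $t\in\prod_iT_i$, with the following properties.*

*For every player $i$ and all types $s,s'\in T_i$,*
$$
\sum_{k:\,k_i=s}\int w_i^k\,d\mu^{(s',k_{-i})}\le\sum_{k:\,k_i=s}\int w_i^k\,d\mu^k. \tag{IC}
$$

*Let $\mu=\sum_{k\in K}\mu^k$ and $x_k=d\mu^k/d\mu$. For $\mu$-almost every $\gamma$, and all $i$, $s\in T_i$ and $a_i\in A_i$,*
$$
\sum_{k:\,k_i=s}x_k(\gamma)\,w_i^k(\gamma)\ge\sum_{k:\,k_i=s}x_k(\gamma)\min_{a_{-i}}w_i^k(a_i,a_{-i}). \tag{IR}
$$

Here $\gamma$ is a long-run frequency of action profiles, and $\mu^t$ is its law when the players behave as the types $t$. The states with $x_k(\gamma)>0$ are confounded at $\gamma$, since the same frequency is played in all of them. Condition (IC) rules out imitation. Condition (IR) holds frequency by frequency, because a patient player can wait to learn $\gamma$ before walking away.

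## 4 Information Structures That Guarantee Equilibrium

**Theorem 1 (Characterization of Equilibrium Existence).** *For any information structure $K$, the following are equivalent.*

1. *Every majority component is one-sided.*
2. *Every game on $K$ has a uniform correlated equilibrium.*
3. *Every game on $K$ has a mediated uniform $\varepsilon$-equilibrium for every $\varepsilon>0$.*

*If (1) fails, then for every prior (3) fails for a game with two actions per player.*

Thus a mediator who collects reports at every stage guarantees existence on no more structures than a single private signal does.

Call $K$ *nested* if the type of each player $i<n$ determines that of player $i+1$.

**Corollary 1 (Nested Information).** *Let $K$ be nested and $n\ge3$. The conditions of Theorem 1 hold if and only if, given each type of player 3, player 2 knows either the state or nothing more than player 3.*

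**Corollary 2 (Two Players).** *For $n=2$, the conditions of Theorem 1 hold if and only if every game on $K$ has a uniform Nash equilibrium.*

### 4.1 Designing Confounding Equilibria

The construction has three steps. The players make the component public, the informed players make announcements, and everyone then follows a fixed sequence of actions.

For $n\le3$, each player's type already determines the component. For more players, the first step must withstand a lie without disclosing anything else.

**Proposition 1 (Announcing the Component).** *Let $n\ge4$. There are a correlation device and a finite announcement phase that publicly identify the true component, even if one player deviates. Conditional on the component and on his own type, that player's observations are independent of the state, whether or not he deviates.*

It remains to treat a single one-sided component.

**Proposition 2 (One Informed Player).** *If one player knows the state and all others know nothing, a uniform Nash equilibrium exists.*

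For two players this is the theorem of Simon, Spież and Toruńczyk (1995). We include a proof because we need several uninformed players. It passes to the limit in finite signaling games, as does Manelli (1996).

**Proposition 3 (Two Informed Players).** *If two players know the state and all others know nothing, a uniform correlated equilibrium exists. Only the two informed players need to receive a signal.*

The key idea is to let each informed player name a state. In the ensuing play he best replies for the state he named, so naming the true state secures his minmax payoff. If he had to announce against an unknown random response, he might gamble on a lie and end up below that payoff. We therefore draw a *pure* subgame-perfect equilibrium of the announcement game and show it to both informed players. The uninformed players see only the announcements, which leaves enough convexity for a fixed point.

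### 4.2 Games without Equilibrium

Take $L,O,R$ as in Lemma 1, and put $S=D(L,O)$ and $S'=D(O,R)$. In both games below, actions are bits $a_i\in\{0,1\}$. The tables list the weighted payoffs $w_i^k$, so they define a game for every prior. All payoffs not specified are zero.

**Game 1: $S$ and $S'$ are disjoint.** Number the players so that $1\in S$ and $2\in S'$.

| State | Player 1 | Player 2 |
|---|---|---|
| $L$ | $a_1-1$ | $-a_2/4$ |
| $O$ | $a_1(1-2a_2)$ | $a_2(1-2a_1)$ |
| $R$ | $-a_1/4$ | $a_2-1$ |

If $S$ has a second member, his weighted payoff in state $L$ is $-w_1^O$. If $S'$ has a second member, his weighted payoff in state $R$ is $-w_2^O$.

**Game 2: $S$ and $S'$ intersect.** Exchanging $L$ and $R$ if necessary, we can number the players so that $S'=\{1,2\}$ and $S$ is $\{1\}$ or $\{1,3\}$. Since $|S'|=2$, there are at least three players.

| State | Player 1 | Player 2 | Player 3 |
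|---|---|---|---|
| $L$ | $-(1-a_1)a_2/4$ | $-a_2/4$ | $0$ |
| $O$ | $1-a_2-a_1a_2$ | $a_3$ | $-a_3/16$ |
| $R$ | $1-a_3$ | $a_2-1$ | $a_3-1$ |

If $S=\{1,3\}$, the weighted payoff of player 3 in state $L$ is $-w_1^O$ instead of $0$.

**Proposition 4 (Nonexistence).** *In each of these games there is $\varepsilon>0$ for which no mediated uniform $\varepsilon$-equilibrium exists.*

Both games make incompatible demands on play in state $O$. Player 1 can claim that the state is $L$, so he must be paid well in $O$. Player 2 can claim that it is $R$, so he must be paid well too. A witness who could expose a false claim is given the opposite interest, so no response to a dispute deters both sides. Finally, no frequency that survives (IR) pays both claimants enough.

## 5 Concluding Remarks

**Summary.** Uniform correlated equilibria exist for all payoffs exactly when the information that a majority cannot certify is one-sided. In that case, finitely many announcements followed by confounding play suffice. Otherwise three states and binary actions already preclude equilibrium.

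**Design Implication: Full vs. Partial Disclosure.** Consider an informed platform, a seller and an uninformed buyer. By Corollary 1, existence is guaranteed if the seller is told everything or nothing. If he is told any intermediate partition of the states, there are payoffs for which existence fails, even with a mediator.

**Future Research Directions.** We have assumed that actions are observed. With imperfect monitoring, the ability to announce and to attribute deviations depends on the signals as well as on $K$, and a joint characterization would be of interest. Infinite type spaces are a second natural direction.

## Appendix: Proofs

### A.1 Proof of Lemma 1

Suppose that any two links sharing a state have the same set $D$. Then all links in a component $Q$ have a common set $I$. Along a path of links only coordinates in $I$ change, so distinct $k,l\in Q$ satisfy $\emptyset\ne D(k,l)\subseteq I$. Hence $k$ and $l$ are linked, and $D(k,l)=I$. Thus every component is one-sided. ∎

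### A.2 Proof of Lemma 2

**Step 1 (Limit frequency).** Fix a mediated uniform $\varepsilon$-equilibrium. For $t\in\prod_iT_i$, let $P^t$ be the law of play when each player $i$ uses the equilibrium strategy of type $t_i$. Let $P$ be the average of these laws, and let $\gamma_T$ be the empirical distribution of the first $T$ action profiles.

The $\Delta(A)$-valued functions of the action sequence form a closed, bounded, convex subset of $L^2(P)$. Hence a subsequence of $(\gamma_T)$ converges weakly to such a function $\gamma_\infty$. Since $dP^t/dP$ is bounded,
$$
E^t[Z\gamma_T]\to E^t[Z\gamma_\infty]
$$
along this subsequence, for all $t$ and all bounded $Z$. Let $\mu^t$ be the law of $\gamma_\infty$ under $P^t$.

**Step 2 (Imitation).** Type $s$ can use the strategy of type $s'$. In state $k$ this produces the law $P^{(s',k_{-i})}$. Taking limits along the subsequence gives (IC) up to an error $\varepsilon$.

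**Step 3 (Walking away).** Put $m^k=\min_{a_{-i}}w_i^k(a_i,a_{-i})$. Let $Z\in[0,1]$ be a function of the first $N$ action profiles. Type $s$ can comply for $N$ stages and then, with probability $Z$, switch to $a_i$ forever. His gain over $T$ stages is at least
$$
\sum_{k:\,k_i=s}E^k\big[Z\,(m^k-w_i^k(\gamma_T))\big]-O(N/T).
$$
In the limit, the same sum with $\gamma_\infty$ in place of $\gamma_T$ is at most $\varepsilon$.

Let $\psi:\Delta(A)\to[0,1]$ be continuous. Take $Z$ to be the $P$-conditional expectation of $\psi(\gamma_\infty)$ given the first $N$ profiles. As $N\to\infty$, it converges to $\psi(\gamma_\infty)$ in $L^1(P)$. Therefore
$$
\sum_{k:\,k_i=s}\int\psi\,(m^k-w_i^k)\,d\mu^k\le\varepsilon.
$$

**Step 4 (Removing the error).** Let $\varepsilon\to0$ along a sequence on which every $\mu^t$ converges weakly. All integrands are continuous, so the inequalities of Steps 2 and 3 hold in the limit with no error. Since $\psi$ is arbitrary, the latter gives (IR). ∎

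### A.3 Proof of Proposition 1

Throughout the constructions, an announcement is a fixed block of stages in which the speaker's actions encode a message. Every string of actions is read as some message. The actions of those not speaking are ignored.

Let $F$ be a prime field with more than $\max\{n,|K|\}$ elements, and label the components by elements of $F$. If $t\in\prod_iT_i$ differs from some state in at most one coordinate, let $d(t)$ be the label of that state's component. This is well defined, because two such states are equal or linked. Otherwise put $d(t)=0$.

Identify each $T_i$ with a cyclic group. The device draws independent uniform variables $r_i\in T_i$ for each player and $z_c\in F$ for each $c\in\prod_iT_i$. Player $i$ receives $r_i$ and the shares
$$
s_{c,i}=d(c-r)+i\,z_c\qquad\text{for all }c.
$$
First, each player announces $c_i=k_i+r_i$. Second, each announces his share for the announced profile $c$.

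Suppose that at most one player deviates. Then $c-r$ differs from $k$ in at most one coordinate, so $d(c-r)$ labels the true component. At least $n-1$ announced shares lie on the line $j\mapsto d(c-r)+jz_c$. Any other line with this property would meet it in at least $n-2\ge2$ points, which is impossible. So everyone recovers the line and its intercept.

Consider the only player $i$ who may deviate. Given $(k,r)$, his shares are independent and uniform. Hence the joint law of $r_i$, his shares and $c_{-i}=k_{-i}+r_{-i}$ does not depend on $k$. The shares announced by the others are determined by his own share and the label of the component. This proves the independence claim. ∎

### A.4 Proofs of Propositions 2 and 3

**Preliminaries.** For $q\in\Delta(K)$, define the continuous function
$$
v_i(q)=\min_{y_{-i}}\max_{a_i}u_i(q,a_i,y_{-i}),
$$
where $y_{-i}$ ranges over profiles of independent mixed actions. If $y_i$ is a best reply to $y_{-i}$ for $u_i(q,\cdot)$, then $u_i(q,y)\ge v_i(q)$.

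To *play $y$* means to follow a fixed sequence of pure profiles whose empirical distribution converges to $y$. Any departure from the sequence is observed and identifies the deviator. The first $\tau$ terms pay $\tau u_i(k,y)+o(\tau)$ in total.

Suppose a departure triggers a punishment under which the deviator's expected total over any $t$ further stages is at most $tz+O(\sqrt t)$. His average payoff over $T$ stages is then at most
$$
\max\{\text{payoff from }y,\ z\}+o(1), \tag{1}
$$
uniformly over his strategies.

In both constructions, announcements $m$ lead to a public belief $q_m$ and to the play of a profile $y^m$. We will have, for every uninformed player $j$ and every $m$ of positive probability,
$$
u_j(q_m,y^m)\ge v_j(q_m). \tag{2}
$$
If $j$ departs, the others repeat forever a profile attaining $v_j(q_m)$. Their play after $m$ does not depend on the state, so his belief remains $q_m$. By (1) and (2), he gains at most $o(1)$. It remains to treat the informed players.

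**Proof of Proposition 2.** Let player 1 be informed, and let $G\subset\Delta(K)$ be finite. By Kakutani's theorem, there are mixed profiles $(y^m)_{m\in G}$ and distributions $\pi^k\in\Delta(G)$ such that:

- $\pi^k$ is supported on the maximizers of $m\mapsto u_1(k,y^m)$;
- $y_1^m$ is a best reply to $y^m_{-1}$ for $u_1(m,\cdot)$;
- for $j\ge2$, $y_j^m$ maximizes $\sum_kp^k\pi^k(m)\,u_j(k,\cdot,y^m_{-j})$.

Put $b^k=\max_mu_1(k,y^m)$. For every $m\in G$,
$$
m\cdot b\ge u_1(m,y^m)\ge v_1(m).
$$
Let $\lambda_m$ be the probability of message $m$ and, when $\lambda_m>0$, let $q_m$ be its posterior. These messages satisfy (2) and
$$
\sum_m\lambda_mq_m=p,\qquad u_1(k,y^m)\le b^k,\qquad q_m^k\big(b^k-u_1(k,y^m)\big)=0. \tag{3}
$$
By Carathéodory's theorem we can keep at most $|K|$ of them and reweight, preserving (2) and (3).

Let the mesh of $G$ tend to zero and pass to a convergent subsequence. The limit satisfies (2), (3), and $q\cdot b\ge v_1(q)$ for all $q\in\Delta(K)$. Discard messages of weight zero.

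In state $k$, player 1 announces $m$ with probability $\lambda_mq_m^k/p^k$, and $y^m$ is played. By (3) he receives $b^k$, and no announcement pays more.

To punish him we use the theorem of Blackwell (1956), in the following form. Suppose that for each $q\in\Delta(K)$ the opponents have a mixed profile holding $u_1(q,\cdot)$ to at most $q\cdot b$ against every action. At each stage, let them use this profile with $q$ proportional to the positive part of $\bar u-b$, where $\bar u$ is the average so far of the vector $(u_1(k,\cdot))_k$. They play arbitrarily when that part is zero. Then the expected distance from $\bar u$ to $\{z\le b\}$ after $t$ stages is $O(t^{-1/2})$, uniformly over the strategies of player 1.

The hypothesis holds because $v_1(q)\le q\cdot b$. The required profiles are independent and depend only on public play. Thus (1) applies with $z=b^k$ in every state. ∎

**Proof of Proposition 3.** Let players 1 and 2 be informed. Consider tables $y=(y^m)$ of mixed profiles indexed by $m=(m_1,m_2)\in K^2$.

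For each state $k$, a table defines a game of perfect information. Player 1 chooses $m_1$, player 2 then chooses $m_2$, and they receive $u_1(k,y^m)$ and $u_2(k,y^m)$. A pure strategy profile is a pair $(m_1,\iota)$ with $\iota:K\to K$. Let $\mathcal E_k(y)$ be the set of pure subgame-perfect equilibria. It is nonempty by backward induction, and it has a closed graph in $y$.

For a distribution $\pi^k$ over pure strategy profiles, write $\pi^k[m]$ for the probability of outcome $m$. By Kakutani's theorem, there are $y$ and $(\pi^k)_k$ such that:

- $\pi^k$ is supported on $\mathcal E_k(y)$;
- for $i=1,2$, $y_i^m$ is a best reply to $y^m_{-i}$ for $u_i(m_i,\cdot)$;
- for $j\ge3$, $y_j^m$ maximizes $\sum_kp^k\pi^k[m]\,u_j(k,\cdot,y^m_{-j})$.

The device draws one profile from each $\pi^k$, independently, and shows the whole list to players 1 and 2. In state $k$ they announce in turn according to the $k$th profile, and $y^m$ is played. The public posterior after $m$ is proportional to $(p^k\pi^k[m])_k$, so (2) holds.

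If an informed player $i$ departs from the action sequence, the other informed player announces the state $k$. All opponents of $i$ then repeat a profile attaining $v_i(k)$.

Fix the state $k$ and its drawn profile $(m_1,\iota)$, and let $m=(m_1,\iota(m_1))$. Each informed player could have named $k$, so
$$
u_1(k,y^m)\ge u_1\big(k,y^{(k,\iota(k))}\big)\ge v_1(k),\qquad
u_2(k,y^m)\ge u_2\big(k,y^{(m_1,k)}\big)\ge v_2(k).
$$
No unilateral change of announcement leads to a better entry of the table. By (1), no change of announcement followed by a departure gains more than $o(1)$ either. In both propositions, average payoffs converge by construction. ∎

### A.5 Proof of Proposition 4

Suppose not, and take the measures of Lemma 2. Write $E_k$ for integration against $\mu^k$, and $\bar a_i$ for the probability of $a_i=1$ under $\gamma$. Pointwise statements hold $\mu$-almost everywhere. States other than $L,O,R$ have zero payoffs and drop out of (IC) and (IR).

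We first record the role of the witness. Let $\nu=\mu^{(L_1,O_{-1})}$. In both games,
$$
\int w_1^O\,d\nu\ge E_L[w_1^O]. \tag{4}
$$
If $S=\{1\}$, then $\nu=\mu^L$. If $S=\{1,j\}$, then $(L_1,O_{-1})=(O_j,L_{-j})$. Since $j\notin S'$, type $L_j$ occurs in neither $O$ nor $R$. Its payoff in $L$ is $-w_1^O$, so (4) is (IC) for type $L_j$ imitating $O_j$.

**Game 1.** Player 1 has one type in $L$ and another in $\{O,R\}$. Player 2 has one type in $\{L,O\}$ and another in $R$.

Suppose $x_L>0$. Condition (IR) for type $L_1$ and action 1 gives $\bar a_1=1$. Condition (IR) for type $O_2$ and action 0 then reads
$$
-(x_O+x_L/4)\,\bar a_2\ge0,
$$
so $\bar a_2=0$. Hence $E_L[w_1^O]=1$.

Now apply (IC) to type $O_1$ imitating $L_1$. His payoffs in state $R$ lie in $[-1/4,0]$, so (4) gives $E_O[w_1^O]\ge3/4$. By symmetry, $E_O[w_2^O]\ge3/4$. But $w_1^O+w_2^O\le1$ at every action profile, a contradiction.

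**Game 2.** Player 2 has one type in $\{L,O\}$ and another in $R$. Player 1's type in $O$ differs from his types in $L$ and $R$, which may coincide. Player 3 has the same type in $O$ and $R$. He has that type in $L$ only if $S=\{1\}$, in which case his payoff in $L$ is zero.

*Step 1 (Consequences of (IR)).* For type $O_3$, action 1 gives $x_R(1-\bar a_3)\le x_O/16$. Action 0 gives $x_O\bar a_3\le16\,x_R\bar a_3$. Hence
$$
E_R[1-\bar a_3]\le\tfrac1{16},\qquad x_O\bar a_3=0\ \text{ when }x_R=0. \tag{5}
$$
For player 2, use action 1 for type $R_2$ and action 0 for type $O_2$. This gives
$$
\bar a_2=1\ \text{ when }x_R>0,\qquad x_O\bar a_3\ge x_L\bar a_2/4. \tag{6}
$$

*Step 2 (Player 1 must be paid in $O$).* If $x_L>0$ and $x_R=0$, then (5) and (6) give $\bar a_2=0$, so $w_1^O=1$.

Suppose instead that $x_L>0$ and $x_R>0$. By (6), $\bar a_2=1$ and $x_O>0$. Thus $w_1^O=-\bar a_1$. Condition (IR) for type $O_1$ and action 0 gives $\bar a_1=0$. Therefore $w_1^O=0$ and $w_1^L=-1/4$.

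Action 1 guarantees player 1 at least zero in both $L$ and $R$. Apply (IR) to his types in these states, adding the two inequalities if the types differ. We obtain $x_R(1-\bar a_3)\ge x_L/4$. Integrating and using (5),
$$
\mu^L(x_R>0)\le4E_R[1-\bar a_3]\le\tfrac14.
$$
It follows that $E_L[w_1^O]\ge3/4$. By (4) and (IC) for type $O_1$ imitating $L_1$,
$$
E_O[w_1^O]\ge\tfrac34. \tag{7}
$$

*Step 3 (Player 2 must be paid in $O$).* Since $S'=\{1,2\}$, the profiles $(R_2,O_{-2})$ and $(O_1,R_{-1})$ coincide. Let $\nu'$ be their measure. In state $L$, the payoffs of players 1 and 2 lie in $[-1/4,0]$. So (IC) for $O_2$ imitating $R_2$, and for $R_1$ imitating $O_1$, gives
$$
\int\bar a_3\,d\nu'-\tfrac14\le E_O[\bar a_3],\qquad
\int(1-\bar a_3)\,d\nu'-\tfrac14\le E_R[1-\bar a_3].
$$
Adding these and using (5),
$$
E_O[\bar a_3]\ge\tfrac7{16}. \tag{8}
$$

*Step 4 (Both cannot be paid).* Suppose $x_O>0$. If $x_R=0$, then $\bar a_3=0$ by (5), and $w_1^O\le1$. If $x_R>0$, then $\bar a_2=1$ by (6), so $w_1^O\le0$. In either case $w_1^O+\bar a_3\le1$. This contradicts (7) and (8), whose right sides sum to $19/16$. ∎

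### A.6 Proofs of Theorem 1 and Its Corollaries

**Theorem 1.** Assume condition 1. If $n\le3$, distinct states in which some player has the same type are linked. Every player then knows the component from the start. If $n\ge4$, begin with the phase of Proposition 1.

On each component $Q$, continue with an equilibrium of the game with prior $p(\cdot\mid Q)$, using an independent device. Such an equilibrium is given by Proposition 2 or 3. If $Q$ is a singleton, repeat a Nash equilibrium of its stage game.

Continuation strategies depend on the initial phase only through $Q$. A deviator can neither change $Q$ nor learn more than $Q$ in that phase. His deviation is therefore a randomized deviation in the restricted game, apart from finitely many stages. This proves condition 2.

Condition 2 implies condition 3 because a correlation device is a mediator. If condition 1 fails, Lemma 1 provides $L,O,R$. Proposition 4, with $u_i(k,\cdot)=w_i^k/p^k$, then refutes condition 3 for every prior. ∎

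**Corollary 1.** Under nested information, each set $D(k,l)$ with $k\ne l$ has the form $\{1,\dots,j\}$. Two states are therefore linked exactly when player 3 has the same type in both, and the components correspond to his types. A component is one-sided exactly when player 2 distinguishes all of its states or none. ∎

**Corollary 2.** For $n=2$, every link has $|D|=1$, so a one-sided component has at most one informed player. The construction above then uses only Proposition 2 and needs no device. Conversely, a uniform Nash equilibrium is a uniform correlated equilibrium. ∎
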